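# The Cost of Indivisible Packets in Multihop Cooperative Data Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ nodes in a connected graph starts with some of $k$ packets, and nodes broadcast coded packets to their neighbors until everyone has all $k$. We compare the minimum number of broadcasts with the cut-set bound. For every graph of connectivity $\kappa$ and every placement of packets, the difference is at most $n\lceil (n-1)/\kappa\rceil$, independently of $k$. The order $n^2/\kappa$ is attained by regular networks, which refutes a suggestion of Courtade and Wesel that the difference there is below $n$. For packets placed at random with a fixed density, the difference is $O(n)$ on every graph. We also give a polynomial-time $(\ln\Delta+18)$-approximation algorithm for all instances, where $\Delta$ is the maximum degree. Its leading term is optimal unless P = NP.

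## I. Introduction

A file of $k$ packets is scattered, with possible duplication, over the $n$ nodes of a connected graph. In one transmission, a node sends one coded packet to all of its neighbors. The *coded cooperative data exchange* problem asks for the fewest transmissions after which every node knows the file.

If packets can be split into arbitrarily small pieces, the answer is the value of a linear program, the cut-set bound. With whole packets the problem is NP-hard, and the order of the transmissions matters. How far above the cut-set bound can the optimum lie? How well can it be approximated efficiently? We answer the first question up to a constant factor and the second up to lower-order terms.

### A. Related Work

El Rouayheb, Sprintson and Sadeghi [2] studied the problem on complete graphs, where it is now known to be solvable in polynomial time [1], [3].

Courtade and Wesel [1], [4] treated general graphs. They characterized the successful transmission schedules, and showed that the cut-set bound is approached when each packet is split into $t\to\infty$ chunks. For fixed $n$, the error term in their proof is of order $\sqrt{k/t}$.

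For whole packets on multihop networks, their main estimate [1, Theorem 4] puts the optimum within $n$ of a linear programming bound. It assumes that the graph is $d$-regular and $d$-connected, that packets are placed at random, and that $k\to\infty$. They suggested that randomness might be unnecessary [1, Section III-E]. They also asked whether $d$-regular networks with arbitrary packets admit an efficient exact or approximate solution [1, Section VI].

Gonen and Langberg [5] proved that approximation within $c\log n$ is NP-hard for some $c>0$. Using uncoded schemes, they obtained ratio $O(\log n)$ when each packet has a single holder. On regular graphs they obtained $O\big(\tfrac{k}{k-\bar d}\log n\big)$, where $\bar d$ is the average number of packets per node. Their guarantee for general instances depends on the instance and is at most $O(k\log n)$. We know of no earlier logarithmic ratio valid for all instances.

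Cuts in time-expanded networks, which underlie [1], go back to [6] and also appear in [7]. Emdin, Guerraoui and Paramonov [8] recently used them to determine the completion time of broadcast over point-to-point links, a different model and objective.

### B. Contributions

We remove all three assumptions of [1, Theorem 4] and determine the resulting order of the gap. On any network, the gap to the cut-set bound is at most the cost of one exchange in which each node starts with a single packet of its own. This cost is $O(n^2/\delta)$, where $\delta$ is the minimum degree. We construct $d$-regular networks with gap $\Omega(n^2/d)$, so the suggested extension in [1] is false. If packets are random, a gap linear in $n$ holds on every graph.

We then give a deterministic $(\ln\Delta+18)$-approximation algorithm for arbitrary instances. This closes the gap between the algorithms and the hardness result of [5].

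Several ingredients are borrowed. We use the schedule characterization of [1], and we refine the idea in [1], [4] of letting each node transmit at a constant rate. Joining nodes at distance three is a standard device for connected dominating sets, whose relevance to this problem was shown in [5]. Our greedy analysis adapts those for set cover [9] and connected domination [10].

### C. Organization

Section II gives the model. Section III states the results, and Section IV proves them. Section V lists what remains open.

## II. System Model and Definitions

We use the model of [1]. Let $\mathcal G$ be a connected simple graph on $V=\{1,\dots,n\}$, with $n\ge2$. Its minimum degree, maximum degree and vertex connectivity are $\delta$, $\Delta$ and $\kappa$, with $\kappa=n-1$ for a complete graph. For $S\subseteq V$, let $\Gamma(S)$ consist of $S$ and its neighbors, and let $\partial(S)=\Gamma(S)\setminus S$. Every nonempty $S$ satisfies $\Gamma(S)=V$ or $|\partial(S)|\ge\kappa$. For a vector $x$, write $x(S)=\sum_{v\in S}x_v$.

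The $k$ packets are independent uniform elements of a finite field $\mathbb F$ with $|\mathbb F|\ge 2n$. Node $v$ initially holds a set $P_v$ of packets, and every packet is held somewhere. A *network* is $\mathcal T=\{\mathcal G,P_1,\dots,P_n\}$. As in [1], it is called *$d$-regular* if $\mathcal G$ is both $d$-regular and $d$-connected. The number of packets missing from all of $S$ is

$$D(S)=k-\Big|\bigcup_{v\in S}P_v\Big|.$$

**Definition 1.** A *schedule* is a sequence of nodes $(u_1,\dots,u_M)$. At step $t$, node $u_t$ sends its neighbors one element of $\mathbb F$, computed from what it knows. The schedule is *successful* if some choice of encoding functions lets every node recover all packets. The least length of a successful schedule is $M^*(\mathcal T)$.

The transmissions within a round of [1] can be listed in any order, so this is the same quantity as in [1]. Two linear programs bound it from below:

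$$M_{\rm cut}(\mathcal T)=\min\{x(V): x\ge0,\ x(\partial(S))\ge D(S)\text{ for all nonempty }S\subseteq V\},\tag{1}$$

$$M_{LP}(\mathcal T)=\min\{x(V): x\ge0,\ x(\partial(v))\ge D(v)\text{ for all }v\in V\}.\tag{2}$$

We have $M_{LP}\le M_{\rm cut}\le M^*$.

**Example 1** (from [1]). On the line $1-2-3-4$, place one packet at each end. The vector $(1,1,1,1)$ is optimal for (1). However, whichever of nodes 2 and 3 transmits first does not yet know the far packet, and must transmit again. Thus $M_{\rm cut}=4$ and $M^*=5$.

**Definition 2.** The *gossip number* $g(\mathcal G)$ is the value of $M^*$ when $k=n$ and each node holds one packet that no other node holds.

Packets are *randomly distributed* with parameter $q\in(0,1)$ if each node holds each packet independently with probability $q$, conditioned on every packet having a holder. Polynomial time means polynomial in $n$ and $k$, counting field operations.

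## III. Main Results

All proofs of theorems are in Section IV.

### A. Arbitrary Networks

Our first result bounds the gap by a quantity that depends only on the graph.

**Theorem 1.** *Every network satisfies $M^*(\mathcal T)\le M_{\rm cut}(\mathcal T)+g(\mathcal G)$, and*

$$g(\mathcal G)\le \min\left\{n\left\lceil\frac{n-1}{\kappa}\right\rceil,\ 9n\left\lceil\frac{n-1}{\delta}\right\rceil\right\}.\tag{3}$$

*A linear scheme that exceeds $M_{\rm cut}(\mathcal T)$ by at most the right side of (3) can be computed in polynomial time.*

### B. $d$-Regular Networks

The bound $n\lceil (n-1)/d\rceil$ for $d$-regular networks has the right order. Put $\theta_2=1$ and $\theta_d=1-2/d$ for $d\ge4$.

**Theorem 2.** *Let $d\ge2$ be even, let $n>3d$ satisfy $n\equiv1\pmod{d/2}$, and let $m\ge15n^7$ be an integer. There is a $d$-regular network $\mathcal T$ with $n$ nodes and $2dm$ packets such that $M_{LP}(\mathcal T)=M_{\rm cut}(\mathcal T)=nm$ and*

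$$M^*(\mathcal T)\ge nm+\theta_d\,\frac{(n-3d)^2}{4d}.$$

The gap exceeds $n$ once $n\ge14d$. Hence the extension suggested in [1] fails for every even degree, including on cycles. In these networks (1) has an integer optimal solution, so the gap is caused by the order of transmissions and not by rounding.

**Corollary 1.** *For $1\le\kappa_0\le n/10$, the largest value of $M^*-M_{\rm cut}$ over $n$-node networks of connectivity at least $\kappa_0$ is $\Theta(n^2/\kappa_0)$. The same holds with minimum degree in place of connectivity.*

### C. Randomly Distributed Packets

A linear gap survives if we keep randomness and drop regularity.

**Theorem 3.** *Fix any connected graph and any $q\in(0,1)$. If packets are randomly distributed, then with probability tending to $1$ as $k\to\infty$,*

$$M^*(\mathcal T)\le M_{\rm cut}(\mathcal T)+n\max\left\{1,\frac{1-q}{q}\right\}.$$

For $q\ge1/2$ the additive term is $n$, as in [1, Theorem 4]. For smaller $q$, that theorem gives the better constant on $d$-regular networks.

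### D. Divisible Packets

Let $M_t^*$ be the optimum, measured in whole packets, when each packet is split into $t$ chunks. Splitting multiplies $D$ and $M_{\rm cut}$ by $t$ and leaves the graph unchanged. Theorems 1 and 2 therefore give the rate of convergence in [1, Theorem 5].

**Corollary 2.** *For every network and every $t\ge1$, we have $0\le M_t^*-M_{\rm cut}\le g(\mathcal G)/t$. For the networks of Theorem 2, we have $M_t^*-M_{\rm cut}\ge\theta_d(n-3d)^2/(4dt)$ for every $t$.*

### E. Efficient Approximation

An additive bound says little when $k$ is small. The next result covers every $k$.

**Theorem 4.** *For every network, a linear scheme with at most $(\ln\Delta+18)\,M_{LP}(\mathcal T)$ transmissions can be computed deterministically in polynomial time.*

The leading term cannot be improved. With one packet and one holder, the minimum of $M^*$ over the choice of holder is the size of a smallest connected dominating set (see [5]). For an absolute constant $C$ and all large $\Delta$, approximating that size within $\ln\Delta-C\ln\ln\Delta$ is NP-hard [11].

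Coding is also necessary for this guarantee. On a complete graph in which each node misses a different single packet, $M^*=2$, whereas any uncoded scheme needs $n$ transmissions.

## IV. Proofs of Main Results

### A. Chains of Cuts

A *chain* is a sequence $S_1\supseteq\dots\supseteq S_M$ of nonempty subsets of $V$. Given a schedule of length $M\ge1$, step $t$ is *counted* by the chain if $u_t\in\partial(S_t)$. The following is a convenient form of [1, Theorem 1].

**Lemma 1.** *A schedule is successful if and only if every chain counts at least $D(S_1)$ steps. In that case linear encoding suffices.*

*Proof.* A transmission heard in $S_t$ at step $t$ is either counted or comes from $S_t$ itself. By induction, everything known in $S_t$ after step $t$ is a function of the counted transmissions and the packets initially held in $S_1$. The other $D(S_1)$ packets can be recovered only if at least $D(S_1)$ steps are counted.

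For the converse, apply [1, Theorem 1] with one transmission per round. It states that the schedule is successful, with a linear code, if

$$|\{t:u_t\in\Gamma(R_t)\setminus R_{t-1}\}|\ge D(R_0)$$

for all nonempty proper subsets $R_0\supseteq\dots\supseteq R_M$ with $R_{t-1}\subseteq\Gamma(R_t)$. Given such sets, put $S_t=R_t\cup(\{u_t\}\cap R_{t-1})$. Then $R_{t-1}\supseteq S_t\supseteq R_t$, so these sets form a chain. Every step it counts has $u_t\in\Gamma(R_t)\setminus R_{t-1}$, and it counts at least $D(S_1)\ge D(R_0)$ steps. ∎

For a real vector $y\ge0$, define the *even schedule* as follows. Node $v$ transmits at each instant $j/y_v\le1$, where $j=1,2,\dots$. Transmissions are sorted by instant, with ties broken arbitrarily. There are $N=\sum_v\lfloor y_v\rfloor$ steps, at instants $\tau_1\le\dots\le\tau_N$. Put $\tau_0=0$ and $\tau_{N+1}=1$. For a chain $S_1\supseteq\dots\supseteq S_{N+1}$, set $S(\tau)=S_t$ when $\tau_{t-1}<\tau\le\tau_t$.

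**Lemma 2.** *For every $a\in[0,1]$, the number of counted steps of the even schedule is at least*

$$\int_0^a y\big(\partial(S(\tau))\big)\,d\tau-\Big|\bigcup_{0<\tau<a}\partial(S(\tau))\Big|.$$

*Proof.* As $\tau$ increases, both $S(\tau)$ and $\Gamma(S(\tau))$ shrink. Hence $I_v=\{\tau\in(0,a):v\in\partial(S(\tau))\}$ is an interval.

Suppose $u_t=v$ and $\tau_t$ is interior to $I_v$. Choose $\tau'<\tau_t<\tau''$ in $I_v$. Then $S(\tau')\supseteq S_t\supseteq S(\tau'')$, so $v\in\partial(S_t)$ and step $t$ is counted. If $I_v$ has length $\ell_v$, its interior contains at least $y_v\ell_v-1$ transmission instants of $v$. Summing over the nodes with $I_v\ne\emptyset$ proves the lemma. ∎

### B. Arbitrary Networks

Under linear coding, each node knows a subspace of $\mathbb F^k$. Its *deficiency* is the codimension of that subspace, initially $D(v)$. A node is *complete* if its deficiency is zero.

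A linear combination is *fresh* if no incomplete node knows it. Since $|\mathbb F|>n$, the space $\mathbb F^k$ is not a union of $n$ proper subspaces. Thus a fresh combination exists, and one can be found in polynomial time as in [12].

**Lemma 3.** *Let $W\subseteq V$, and let $y$ be a nonnegative integer vector with $y(\partial(v))\ge D(v)$ for all $v\in W$. Then a linear scheme with at most $6M_{LP}+3y(V)$ transmissions makes every node of $W$ complete. It can be constructed in time polynomial in $n$, $k$ and $y(V)$.*

*Proof.* Let $z_1$ minimize $D(v)$. As long as some node is at distance at least three from the nodes already chosen, choose a node at distance exactly three from them. This gives $z_1,\dots,z_s$, with every node within distance two of some $z_j$. The sets $\partial(z_j)$ are disjoint, so

$$sD(z_1)\le\sum_jD(z_j)\le M_{LP}.$$

Every node is within distance $3s$ of $z_1$. Forwarding to $z_1$ the packets it misses therefore costs at most $3sD(z_1)\le3M_{LP}$. Next, for $j=2,\dots,s$, forward to $z_j$ its missing packets from an earlier chosen node at distance three. This costs at most another $3M_{LP}$, and all the $z_j$ are now complete.

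For each node $u$, repeat the following $y_u$ times. The nearest $z_j$ picks a fresh combination, it is relayed to $u$, and $u$ broadcasts it. Each repetition takes at most three transmissions and lowers the deficiency of every incomplete neighbor of $u$. Hence all nodes of $W$ become complete. ∎

*Proof of Theorem 1.* Let $x$ be optimal for (1). Run the even schedule for $x$, which has $N\le M_{\rm cut}$ steps. Follow it with any schedule that is successful for the gossip instance of Definition 2.

Consider any chain for the combined schedule. For every $\tau$,

$$x(\partial(S(\tau)))\ge D(S(\tau))\ge D(S_1).$$

Moreover, no node of $S_{N+1}$ belongs to any $\partial(S(\tau))$. By Lemma 2, the chain counts at least $D(S_1)-(n-|S_{N+1}|)$ of the first $N$ steps.

In the gossip instance, $S_{N+1}$ misses exactly $n-|S_{N+1}|$ packets. By Lemma 1 for that instance, the chain counts at least this many of the remaining steps. The total is at least $D(S_1)$, so the combined schedule is successful. This proves $M^*\le M_{\rm cut}+g(\mathcal G)$.

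For the first bound in (3), use $R=\lceil(n-1)/\kappa\rceil$ rounds, in each of which every node transmits once. Given a chain, let $A_0=S_1$ and $A_j=S_{jn}$. In round $j$, the transmission of every node of $\Gamma(A_j)\setminus A_{j-1}$ is counted. If $\Gamma(A_j)=V$ for some $j\ge1$, that round alone contributes at least $n-|A_0|$. Otherwise the count is at least

$$\sum_{j=1}^R\big(|A_j|+\kappa-|A_{j-1}|\big)=R\kappa+|A_R|-|A_0|\ge n-|A_0|.$$

By Lemma 1, this schedule is successful for the gossip instance.

For the second bound, apply Lemma 3 to the gossip instance with $W=V$ and $y_v=\lceil(n-1)/\delta\rceil$. This $y$ is feasible for (2), so the cost is at most $9y(V)$.

Finally, for $x\ge0$ the function $S\mapsto x(\Gamma(S))-x(S)-D(S)$ is submodular. Minimizing it over the sets containing each given node separates the constraints of (1), so (1) is solvable in polynomial time [13]. As explained in [1], the algorithm of [12] then produces a linear code for the schedule. ∎

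### C. $d$-Regular Networks

The idea is that information must cross a long arc in both directions. Each node along the arc delays at least one of the two directions, and the delays add up.

*Proof of Theorem 2.* Put $w=d/2$ and $h=n-d$. Write $[a,b]=\{a,\dots,b\}$, and read node labels modulo $n$. Join two nodes when their cyclic distance is at most $w$. This graph is $d$-regular and $d$-connected [14].

Give $dm$ packets to every node of $A=[1,h]$, and the other $dm$ packets to every node of $B=[h+1,n]$. Then $D(S)=dm$ if $S$ lies within one of these two parts, and $D(S)=0$ otherwise. A set of the first kind has at most $n-d$ nodes, and hence at least $d$ boundary nodes. So $x\equiv m$ is feasible for (1). Summing the constraints of (2) gives $M_{LP}\ge nm$. Therefore $M_{LP}=M_{\rm cut}=nm$.

Fix a successful schedule of length $M=M^*$. Let $F_v(t)$ be the number of transmissions by $v$ in the first $t$ steps. Define the surplus

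$$\sigma_v=\sum_{u\in\partial(v)}F_u(M)-dm.$$

These are nonnegative integers with sum $d(M-nm)$. It suffices to prove

$$\sum_v\sigma_v\ge\theta_d\,(n-3d)^2/4.\tag{4}$$

We may assume that every $\sigma_v\le n^2$, since otherwise (4) holds.

*Step 1: Shrinking an interval.* Let $[a,p]$ lie within one part, and let $0\le t_a\le\dots\le t_{p-1}\le M$. Consider the chain that starts from $[a,p]$ and deletes each $v<p$ just after step $t_v$. Deleting $v$ replaces $v-w$ by $v$ in the boundary. The chain therefore counts exactly

$$dm+\sigma_p-\sum_{v=a}^{p-1}\big(F_v(t_v)-F_{v-w}(t_v)\big)$$

steps. By Lemma 1,

$$\sigma_p\ge\sum_{v=a}^{p-1}\big(F_v(t_v)-F_{v-w}(t_v)\big).\tag{5}$$

Symmetrically, if $[p,b]$ lies within one part and $0\le t_b\le\dots\le t_{p+1}\le M$, then

$$\sigma_p\ge\sum_{v=p+1}^{b}\big(F_v(t_v)-F_{v+w}(t_v)\big).\tag{6}$$

Applying these to intervals of two nodes gives, for all $t$,

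$$F_v(t)\le F_{v-w}(t)+n^2\quad\text{if }v\notin\{h,n\},\tag{7}$$

$$F_v(t)\le F_{v+w}(t)+n^2\quad\text{if }v\notin\{1,h+1\}.\tag{8}$$

*Step 2: Many nodes transmit at the same pace.* Let $Z=[2,h-1]$ if $w=1$. Otherwise let $Z$ consist of the nodes of $[2,h-1]$ not congruent to $1$ modulo $w$. In both cases $2\in Z$. We claim that

$$F_u(t)\le F_v(t)+n^3\qquad\text{for all }u\in[2,h-1],\ v\in Z\text{ and all }t.\tag{9}$$

For $w=1$, iterate (7) or (8) along the path from $u$ to $v$.

For $w\ge2$, list nodes by starting at $1+w$ and repeatedly adding $w$ modulo $n$, stopping at $h+1$. Since $n\equiv h\equiv1\pmod w$, the list first runs through $1+w,\dots,h,h+w,n$. It then runs through the residue classes $w,w-1,\dots,2$ in turn. It contains every node except $1$ and $h+1+w$, and all of $Z$ comes after $n$.

Inequality (8) allows a move forward from any listed node but the last. Inequality (7) allows a move backward from any node listed after $n$. So $v$ can be reached from $u$ in at most $n$ moves, each adding $n^2$. This proves (9).

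*Step 3: Time windows.* The $d$ neighbors of node $w+2$ lie in $[2,h-1]$, and one of them transmits at least $m$ times. Put $R=7n^4$. By (9),

$$F_2(M)\ge m-n^3\ge R(2n^3+1).$$

Let $T_0=0$. For $1\le\ell\le R$, let $T_\ell$ be the step of transmission number $\ell(2n^3+1)$ of node 2. By (9), $|F_v(t)-F_2(t)|\le n^3$ for $v\in Z$. Hence every node of $Z$ transmits in every window $(T_{\ell-1},T_\ell]$.

For $2\le v\le h-w-1$, put $E_v(t)=F_{v+w}(t)-F_v(t)$. By (7) and (8), $|E_v(t)|\le n^2$. Let $E_v^+(\ell)$ and $E_v^-(\ell)$ be the maximum and minimum of $E_v$ on $[T_{\ell-1},T_\ell]$. A transmission by $v$ changes $E_v$, so

$$E_v^+(\ell)-E_v^-(\ell)\ge\mathbf 1\{v\in Z\}.\tag{10}$$

*Step 4: Crossing in both directions.* Take $j\ge1$ such that $J=[j+1,h-w-j]$ is nonempty, and take an integer $s$ with $n<s\le R-n$.

Apply (5) to $[j+1+w,h+1-j]$, deleting node $v+w$ at a time when $E_v$ attains $E_v^+(s+v)$. Apply (6) to $[j,h-w-j]$, deleting node $v$ at a time when $E_v$ attains $E_v^-(s-v)$. In both cases the times are in the required order. Adding the two inequalities gives

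$$\sigma_j+\sigma_{h+1-j}\ge\sum_{v\in J}\big(E_v^+(s+v)-E_v^-(s-v)\big).$$

Sum this over the $R-2n$ values of $s$. For fixed $v$, the ranges of $s+v$ and $s-v$ share $R-2n-2v$ indices, and (10) applies to each of them. The $4v$ unmatched terms are each at least $-n^2$. Hence

$$(R-2n)(\sigma_j+\sigma_{h+1-j})\ge(R-2n)\,|J\cap Z|-(2n^2+4n^4).$$

Since $2n^2+4n^4<R-2n$ and the surpluses are integers,

$$\sigma_j+\sigma_{h+1-j}\ge|J\cap Z|\ge\theta_d\,(|J|-1).$$

For $w\ge2$, the last inequality holds because $J$ has at most $\lceil|J|/w\rceil$ elements congruent to $1$ modulo $w$. For $w=1$ we have $J\subseteq Z$.

Put $H=h-w-1$, so that $|J|-1=H-2j$. The pairs $\{j,h+1-j\}$ are disjoint, and so

$$\sum_v\sigma_v\ge\theta_d\sum_{j\ge1}\max\{H-2j,0\}\ge\theta_d\,\frac{(H-2)^2}{4}.$$

Finally, $H-2=n-3w-3\ge n-3d$, which proves (4). ∎

*Proof of Corollary 1.* The upper bounds follow from Theorem 1. For the lower bound, let $d\in\{\kappa_0,\kappa_0+1\}$ be even. Let $n'\le n$ be the largest integer with $n'\equiv1\pmod{d/2}$. Then $n'-3d\ge0.3n$, so Theorem 2 gives an $n'$-node network with gap $\Omega(n^2/\kappa_0)$.

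Add $n-n'$ copies of node 1, each with the same neighbors and packets as node 1. The graph remains $d$-connected. Node 1 can simulate its copies, so $M^*$ does not decrease. Assigning rate zero to the copies extends a feasible solution of (1), so $M_{\rm cut}$ does not increase. ∎

### D. Randomly Distributed Packets

*Proof of Theorem 3.* Put $\beta=1-q$ and $c=\max\{1,\beta/q\}$. By the law of large numbers, $D(S)/k$ converges in probability to

$$f(|S|)=\frac{\beta^{|S|}-\beta^n}{1-\beta^n}.$$

For $s'<s$ we have the strict inequality $\beta^{s-s'}f(s')>f(s)$. Thus, with probability tending to $1$,

$$D(S')\ge\beta^{-|S\setminus S'|}\big(D(S)+cn\big)\quad\text{whenever }\emptyset\ne S'\subsetneq S\subsetneq V.\tag{11}$$

Assume (11). Let $x$ be optimal for (1), and use the even schedule for $y_v=x_v+c$. It has $N\le M_{\rm cut}+cn$ steps.

Consider a chain with $S_1=S\ne V$, since the case $S=V$ is trivial. Put $S_{N+1}=S_N$, $s=|S|$ and $b=|\partial(S)|\ge1$. Let $C$ be the number of counted steps.

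For $0\le i<s$, let $\ell_i$ be the length of the time interval on which $|S\setminus S(\tau)|=i$. These lengths sum to $1$. On that interval,

$$y(\partial(S(\tau)))\ge\beta^{-i}\big(D(S)+cb\big).$$

For $i=0$ this follows from the definition of $y$, and for $i\ge1$ it follows from (11).

Before time $\ell_0+\dots+\ell_j$, every boundary node lies in $\partial(S)$ or is one of at most $j$ deleted nodes. Lemma 2 therefore gives

$$C\ge\big(D(S)+cb\big)\sum_{i=0}^j\beta^{-i}\ell_i-b-j\qquad(0\le j<s).$$

Average over a random $j\in\{0,\dots,s-1\}$ with $\Pr(j\ge i)=\beta^i$ for $i<s$. The sum has mean $\sum_i\ell_i=1$, and $j$ has mean $\sum_{i=1}^{s-1}\beta^i<\beta/q$. Hence

$$C>D(S)+(c-1)b-\beta/q\ge D(S)-1.$$

Since $C$ is an integer, $C\ge D(S)$. By Lemma 1 the schedule is successful. ∎

### E. Efficient Approximation

*Proof of Theorem 4.* Write $L=M_{LP}$, and let $x$ be optimal for (2). We may assume that some node misses a packet, so $L\ge1$.

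*Planning the end of the schedule.* We build a list of transmitters from back to front. We keep integers $0\le r_v\le D(v)$, and write $W=\{v:r_v>0\}$. Initially the list is empty and $r_v=D(v)$. While $|W|>2L$, do the following.

1. Choose $u$ to maximize $\sum_{v\in\partial(u)\cap W}1/D(v)$, and put $u$ at the front of the list.
2. Decrease $r_v$ by one for each $v\in\partial(u)\cap W$.
3. Set $r_u=D(u)$.

The loop maintains the following invariant. *If each node $v$ has deficiency at most $D(v)-r_v$, then the listed nodes can broadcast fresh combinations in order, after which all nodes are complete.*

The invariant holds for the empty list. After an iteration, its hypothesis says that $u$ is complete, so $u$ can send a fresh combination. That broadcast lowers the deficiency of every incomplete neighbor of $u$. This establishes the hypothesis for the previous list.

*Length of the list.* Let $\Psi=\sum_{v\in W}r_v/D(v)$, so that $0\le\Psi\le|W|$. Initially,

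$$\Psi=|W|\le\sum_vx(\partial(v))\le\Delta L.$$

At every iteration,

$$\sum_ux_u\sum_{v\in\partial(u)\cap W}\frac1{D(v)}=\sum_{v\in W}\frac{x(\partial(v))}{D(v)}\ge|W|.$$

The maximum in step 1 is therefore at least $|W|/L$, and step 2 lowers $\Psi$ by that maximum. Step 3 raises $\Psi$ by at most one. So each iteration lowers $\Psi$ by at least

$$\frac{|W|}{L}-1\ge\max\left\{\frac{\Psi-L}{L},\,1\right\}.$$

While $\Psi>2L$, each iteration multiplies $\Psi-L$ by at most $1-1/L$. There are at most $L\ln\Delta+1$ such iterations, and at most $2L$ further ones. The list thus has length at most $(\ln\Delta+3)L$.

*The beginning of the schedule.* When the loop stops, $|W|\le2L$. Keep only the constraints of (2) indexed by $W$, and take a basic optimal solution. It has value at most $L$ and at most $|W|$ nonzero coordinates. Rounding it up gives an integer vector $y$ with $y(V)\le3L$.

By Lemma 3, at most $6L+9L$ transmissions make every node of $W$ complete. Since $r_v=0$ outside $W$, the hypothesis of the invariant now holds, and executing the list completes all nodes. The total is at most $(\ln\Delta+18)L$. Every step of the construction takes polynomial time. ∎

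## V. Concluding Remarks

The worst-case cost of indivisible packets is $\Theta(n^2/\kappa)$ for $\kappa\le n/10$, and regular networks attain this order. Random placement with a fixed density reduces the cost to $O(n)$ on every graph. The best polynomial-time approximation ratio is $(1+o(1))\ln\Delta$ unless P = NP.

Two questions remain. First, we have not determined the constant in front of $n^2/d$. For large $d$ and $n/d$, Theorems 1 and 2 place it between about $1/4$ and $1$. Second, we do not know whether the dependence on $q$ in Theorem 3 is necessary.
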